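\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tabularx}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{question}{Question}

\title[Analytic hypoellipticity and the tangent group]{On the Failure of Analytic Hypoellipticity to Pass to the Tangent Group}
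\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We ask whether an analytic hypoelliptic sum of squares must have an analytic hypoelliptic nilpotent approximation, at least at generic points. We begin with a symmetry criterion: if the infinitesimal symmetries of a H\"ormander system separate the base points of the non-symplectic part of its characteristic set, then every coercive or maximally hypoelliptic operator with analytic coefficients built on the system is analytic hypoelliptic. The criterion gives a negative answer. In each dimension $4m+3\ge7$ we construct an analytic hypoelliptic left invariant sub-Laplacian of step two whose characteristic manifold fails to be symplectic over every point, and whose nilpotent approximation at every point is not Gevrey hypoelliptic of any order less than $2$.
\end{abstract}

\maketitle

\section{Introduction}
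This paper examines whether analytic hypoellipticity (see Definition \ref{def-hypo}) of
\[
L=X_1^2+\dots+X_r^2
\]
can be read off from its nilpotent approximation. Here the $X_j$ are real vector fields with analytic coefficients on an open set $\Omega\subset\R^n$, and they satisfy the bracket condition of \cite{Hor67}. In the smooth category nilpotent models govern the regularity theory, and they characterize maximal hypoellipticity \cite{RS,AMY}. In the analytic category the bracket condition is not sufficient \cite{BG}, the characterization proposed by Treves \cite{Tre99} is false \cite{ABM}, and no replacement is known.

The following objects are used throughout. For a vector field $V$ we write $h_V(x,\xi)=\xi\cdot V(x)$.

\begin{defn}[Degenerate covectors]\label{def-gamma}
The characteristic set and its degenerate part are
\begin{align*}
\Sigma&=\{(x,\xi)\in T^*\Omega:\ h_{X_1}=\dots=h_{X_r}=0\},\\
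\Gamma&=\{(x,\xi)\in\Sigma:\ \det\big(h_{[X_j,X_k]}(x,\xi)\big)_{j,k=1}^r=0\}.
\end{align*}
Both sets include the zero section. The skew matrix above is the \textbf{Levi form} of $(x,\xi)$. A system of linearly independent fields is \textbf{fat} at $x$ if $\Gamma$ contains no nonzero covector over $x$.
\end{defn}

For independent fields $\Sigma$ is a manifold, and $\Sigma\setminus\Gamma$ is the set where it is symplectic. Fat systems give analytic hypoelliptic operators, by the theorems of Treves, Tartakoff and M\'etivier \cite{Tre78,Tar,Met81}. In the other direction, M\'etivier \cite{Met80a} proved non-analyticity for a class of step two operators with non-symplectic $\Sigma$. On stratified groups of step two the picture is complete: a sub-Laplacian is analytic hypoelliptic if and only if the system is fat \cite{Met80a,Met80b,Hel}. Homogeneous models of higher step lead to nonlinear eigenvalue problems \cite{Hel,Chr91,CHL,HRW}.

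Suppose that the system is equiregular, meaning that for each $k$ the brackets of length at most $k$ span a space of constant dimension. This is always true near the points of a dense open set. Each point $x$ then has a stratified tangent group, and $L$ has a nilpotent approximation $\widehat L_x$, which is a sub-Laplacian on that group. Using groups as a source of necessary conditions, an approach that goes back to \cite{Met80a,Hel}, raises the following problem.

\begin{question}
Let $L$ be equiregular and analytic hypoelliptic in $\Omega$. Must $\widehat L_x$ be analytic hypoelliptic, at least for some $x\in\Omega$? For independent fields of step two this asks whether the system must be fat somewhere.
\end{question}

The answer is no. Our smallest example lives in $\R^7$:
\begin{equation}\label{seven}
\begin{aligned}
X_1&=\pd_1,\qquad X_2=\pd_2,\\
X_3&=\pd_3+x_1\pd_5+x_2\pd_6+\tfrac12(x_1^2-x_2^2)\pd_7,\\
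X_4&=\pd_4-x_2\pd_5+x_1\pd_6+(x_3-x_1x_2)\pd_7 .
\end{aligned}
\end{equation}
These fields and their first brackets span $\R^7$ everywhere, and $\widehat L_0$ is obtained by deleting the quadratic coefficients. On functions of $(x_1,x_3,x_7)$ the operator $\widehat L_0$ acts as the Baouendi--Goulaouic operator $\pd_1^2+\pd_3^2+x_3^2\pd_7^2$, so it has non-analytic solutions. The tangent operator is the same at every other point. Nevertheless $L$ is analytic hypoelliptic, and it stays so under every analytic change of the metric, the real drift and the potential. Analyticity is thus restored by terms of lower order in the sense of Rothschild and Stein.

To our knowledge, in all earlier examples of analytic hypoelliptic sums of squares the characteristic set is empty or symplectic over a dense open subset of $\Omega$. Table \ref{table} compares the basic cases.

\begin{table}[!ht]
\centering
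\caption{Model sums of squares}\label{table}
\renewcommand{\arraystretch}{1.35}
\begin{tabularx}{0.97\textwidth}{|X|X|l|}
\hline
\textbf{Vector fields} & \textbf{Where $\Sigma\setminus0$ is not symplectic} & \textbf{Analytic hypoelliptic}\\ \hline
$\pd_1,\ \pd_2+x_1\pd_t$ & nowhere & yes \cite{Tre78,Tar}\\ \hline
$\pd_1,\ \pd_2,\ x_2\pd_t$ & everywhere & no \cite{BG}\\ \hline
$\pd_1-|x|^2x_2\pd_t$, \newline $\pd_2+|x|^2x_1\pd_t$ & over the $t$-axis & yes \cite{GS}\\ \hline
\eqref{seven} without the quadratic terms & on one line in each fibre & no\\ \hline
\eqref{seven} & on one line in each fibre & yes (Theorem \ref{thm:groups})\\ \hline
\end{tabularx}
\end{table}

The proof rests on a general criterion, whose idea is as follows. Let $\Phi_s$ be a family of diffeomorphisms preserving the module generated by the $X_j$. It need not preserve $L$. However, $\Phi_s^*L$ is built from the same real vector fields as $L$, so its Dirichlet problem on a fixed ball can be solved for small \emph{complex} $s$. Transporting the solution operator back by $\Phi_s$ gives a family $\KK(s,x,y)$ of fundamental solutions of $L$ itself. Holomorphy forces the singularities of $\KK$ at $s=0$ to satisfy
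\[
\sigma+\mu(x,\xi)+\mu(y,\eta)=0,
\]
where $\sigma$ is dual to $s$ and $\mu$ lists the symbols of the generators of $\Phi_s$. For compactly supported $v$ the integral $\int\KK(s,x,y)Lv(y)\,dy=v(x)$ does not depend on $s$, so only $\sigma=0$ matters. \textbf{Hence $L$ is analytic hypoelliptic as soon as the value of $\mu$ at a degenerate covector determines its base point.} Neither $\Sigma$ nor $\Gamma$ has to be a manifold.

Several ingredients have antecedents. Vector fields that commute well with the system are the basis of Tartakoff's method \cite{Tar,BDT}, and symmetry gives global analytic regularity in \cite{Chr94}. The closest local results are those of Sj\"ostrand \cite{Sjo} and Grigis--Sj\"ostrand \cite{GS}, who preserve an a priori estimate under a complex deformation of phase space. Deducing regularity from analytic dependence on an artificial parameter is familiar for parabolic equations \cite{Ang}.

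\subsection{Organization of the paper.}
The criterion, Theorem \ref{thm:main}, is stated in Section \ref{sec:main} and its consequences in Section \ref{sec:appl}. Sections \ref{sec:groups} and \ref{sec:corank} produce the symmetries needed for the two applications. The criterion is proved in Sections \ref{sec:inverse} and \ref{sec:kernel}. Appendix \ref{app:WF} collects the published microlocal results that we use. Appendix \ref{app:opt} explains the step, rank and corank of the examples and records what is left open.

\section{Main criterion}\label{sec:main}
We write $G^\gamma$ for the Gevrey class of order $\gamma\ge1$, so that $G^1$ is the analytic class.

\begin{defn}\label{def-hypo}
An operator $P$ is \textbf{$G^\gamma$ hypoelliptic} in $\Omega$ if, for every open $\Omega'\subset\Omega$ and every $u\in\mathcal D'(\Omega')$, the condition $Pu\in G^\gamma(\Omega')$ implies $u\in G^\gamma(\Omega')$. For $\gamma=1$ we say that $P$ is \textbf{analytic hypoelliptic}.
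\end{defn}

For a word $I=(i_1,\dots,i_k)$ put $|I|=k$ and $X_I=X_{i_1}\cdots X_{i_k}$, with $X_\emptyset=1$. Norms and inner products without a subscript are those of $L^2$.

\begin{defn}\label{def-coercive}
Let $\ell\ge1$ and let $P=\sum_{|I|\le2\ell}a_I(x)X_I$ have complex valued analytic coefficients. We call $P$ \textbf{coercive} if every point has a neighborhood $U$ and constants $\kappa,C>0$ such that
\begin{equation}\label{garding}
\kappa\sum_{|I|\le\ell}\norm{X_Iv}^2\le\re(Pv,v)+C\norm{v}^2,\qquad v\in C_0^\infty(U).
\end{equation}
\end{defn}

Integration by parts shows that
\begin{equation}\label{second}
P=-\sum_{j,k}a_{jk}(x)X_jX_k+X_0+a_0(x)
\end{equation}
is coercive when $(a_{jk})$ is real, symmetric and positive definite and $X_0$ is a combination of the $X_j$ and $[X_j,X_k]$ with real coefficients, all coefficients being analytic. The transpose $P^t$ of a coercive operator is coercive, because $(P^tv,v)=(P\bar v,\bar v)$.

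\begin{defn}\label{def-sep}
A real vector field $R$ with analytic coefficients is a \textbf{symmetry} of the system if
\begin{equation}\label{symm}
[R,X_j]=\sum_{k=1}^r c_{jk}(x)X_k,\qquad j=1,\dots,r,
\end{equation}
with real valued analytic $c_{jk}$. Given symmetries $R_1,\dots,R_d$ on an open set $U$, put $\mu=(h_{R_1},\dots,h_{R_d})$. They form a \textbf{separating family} on $U$ if, for all $(x,\xi),(y,\eta)\in\Gamma$ with $x,y\in U$,
\begin{equation}\label{separate}
x\ne y\ \text{ and }\ \mu(x,\xi)=\mu(y,\eta)\quad\Longrightarrow\quad\xi=\eta=0.
\end{equation}
\end{defn}

Taking $\eta=0$ and any $y\ne x$ in \eqref{separate} gives
\begin{equation}\label{nonvanish}
\mu(x,\xi)\ne0\qquad\text{for }(x,\xi)\in\Gamma,\ x\in U,\ \xi\ne0.
\end{equation}

\begin{thm}[Symmetry criterion]\label{thm:main}
Suppose that every point of $\Omega$ has a neighborhood carrying a separating family. Then every coercive operator is $G^\gamma$ hypoelliptic in $\Omega$ for all $\gamma\ge1$. In particular it is analytic hypoelliptic.
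\end{thm}

The hypothesis concerns only the vector fields. The coefficients of $P$ are not required to have any invariance.

\begin{rem}\label{rem:max}
An operator $Q=\sum_{|I|\le\ell}b_IX_I$ with analytic coefficients is maximally hypoelliptic if locally $\sum_{|I|\le\ell}\norm{X_Iv}\le C(\norm{Qv}+\norm v)$ for test functions $v$. Then $Q^*Q$ is coercive, and $Qu\in G^\gamma$ implies $Q^*Qu\in G^\gamma$. So the conclusion of Theorem \ref{thm:main} holds for $Q$ as well.
\end{rem}

We postpone the proof to Sections \ref{sec:inverse} and \ref{sec:kernel}.

\section{Applications of the criterion}\label{sec:appl}
For independent fields of step two, spanning a distribution $D$, the tangent group at $x$ has Lie algebra $D_x\oplus(T_x\Omega/D_x)$. The second summand is central, and the bracket of $X_j(x)$ and $X_k(x)$ is the class of $[X_j,X_k](x)$. The operator $\widehat L_x$ is the sum of the squares of the left invariant fields determined by the vectors $X_j(x)$.

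Our main application answers the Question.

\begin{thm}\label{thm:groups}
For every $m\ge1$ there are a simply connected nilpotent Lie group $G_m$ of dimension $4m+3$ and independent left invariant fields $X_1,\dots,X_{4m}$ on it with the following properties.
\begin{enumerate}
\item The fields and their first brackets span every tangent space, and the system is fat at no point.
\item Every coercive or maximally hypoelliptic operator with analytic coefficients built on these fields is $G^\gamma$ hypoelliptic for all $\gamma\ge1$. In particular $L=\sum X_j^2$ is analytic hypoelliptic.
\item For every $x\in G_m$ and $1\le\gamma<2$, the operator $\widehat L_x$ is not $G^\gamma$ hypoelliptic in any nonempty open set.
\end{enumerate}
For $m=1$ the fields are given in suitable local coordinates by \eqref{seven}.
\end{thm}

Since the step is two, part (2) covers \eqref{second} with an arbitrary real drift $X_0$. The exponent in part (3) is sharp, as sums of squares of step two are $G^\gamma$ hypoelliptic for $\gamma\ge2$ \cite{DZ}. The theorem also shows that the presence of a nonzero degenerate covector over every point does not by itself exclude analytic hypoellipticity. No version of the non-analyticity theorem of \cite{Met80a} can therefore hold under that hypothesis alone.

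The second application concerns distributions of corank one.

\begin{thm}\label{thm:corank}
Let $\R^{2k}=\R^{2k_1}\times\dots\times\R^{2k_N}$. On the $i$-th factor let $A_i$ be a real polynomial one-form such that $dA_i$ is nondegenerate outside the origin and $\mathcal L_{E_i}A_i=A_i$ for some linear vector field $E_i$. Put $A=\sum A_i$ and
\[
X_j=\pd_{x_j}+A(\pd_{x_j})\,\pd_t,\qquad j=1,\dots,2k.
\]
Then every coercive operator built on these fields is $G^\gamma$ hypoelliptic for all $\gamma\ge1$.
\end{thm}

When $A$ has linear coefficients this is the known theorem for contact structures \cite{Tre78,Tar,Met81}. The third line of Table \ref{table} is another known special case. With several degenerate factors, the Levi form drops rank along a nested family of subspaces. For
\[
A=x_1\,dx_2+(x_3^2+x_4^2)(x_3\,dx_4-x_4\,dx_3)
\]
the system has step two and is fat exactly off $\{x_3=x_4=0\}$. This already gives tangent operators that are not analytic hypoelliptic, but only over a thin set. In Theorem \ref{thm:groups} the exceptional set is the whole space.

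\section{A family of nilpotent groups}\label{sec:groups}
In this section we reduce Theorem \ref{thm:groups} to Theorem \ref{thm:main}.

\subsection{The Lie algebra}
Let $\eps$ be an indeterminate. For $f\in\C[\eps]$ we write $f_j$ for the coefficient of $\eps^j$ and $f_{\le m}$ for the truncation to degree $m$. Let $\g$ be the real vector space of triples
\[
(p,q,t),\qquad p=\sum_{j=1}^mp_j\eps^j,\quad q=\sum_{j=0}^mq_j\eps^j,\quad p_j,q_j\in\C,\quad t\in\R.
\]
It has dimension $4m+3$. Define
\begin{equation}\label{bracket}
[(p,q,t),(p',q',t')]=\Big(0,\ (pq'-p'q)_{\le m},\ \re(pq'-p'q)_{m+1}+\im(\bar q_0q_0')\Big).
\end{equation}
Let $\Lambda$ be the linear map that multiplies $p_j$ by $j$, $q_j$ by $m+1+j$, and $t$ by $2m+2$. Finally put
\[
T=(0,0,1),\qquad\theta(p,q,t)=t,\qquad\dd=\{q_m=0,\ t=0\}.
\]
The subspace $\dd$ has dimension $4m$ and is preserved by $\Lambda$.

\begin{lem}\label{lem:algebra}
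Formula \eqref{bracket} makes $\g$ a nilpotent Lie algebra, $\Lambda$ is a derivation, and $T$ is central. The kernel of the skew form $\theta([\cdot,\cdot])$ on $\g$ is $\R T$.
\end{lem}
\begin{proof}
The subspace $\mathfrak r=\{p=0\}$ with the bracket $\im(\bar q_0q_0')T$ is a Lie algebra. Let $p$ act on it by
\[
\pi(p)(q,t)=\big((pq)_{\le m},\ \re(pq)_{m+1}\big).
\]
Since $p$ has no constant term, the range of $\pi(p)$ is central in $\mathfrak r$. Also $\pi(p)T=0$, so $\pi(p)$ is a derivation of $\mathfrak r$. Again because $p$ has no constant term,
\[
\pi(p)\pi(p')(q,t)=\big((pp'q)_{\le m},\ \re(pp'q)_{m+1}\big),
\]
so these derivations commute. Formula \eqref{bracket} is the bracket of the resulting semidirect product.

The weights defining $\Lambda$ add under \eqref{bracket}. Hence $\Lambda$ is a derivation, and $\g$ is nilpotent because the weights are positive.

For the last claim, $\re(pq)_{m+1}=\re\sum_{j=1}^mp_jq_{m+1-j}$ pairs $(p_1,\dots,p_m)$ perfectly with $(q_1,\dots,q_m)$, and $\im(\bar q_0q_0')$ is nondegenerate on $\C$.
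\end{proof}

The annihilator of $\dd$ consists of the forms $\re(\zeta q_m)+\tau t$ with $\zeta\in\C$ and $\tau\in\R$. The corresponding Levi form on $\dd$ is
\begin{equation}\label{levi}
\omega_{\zeta,\tau}\big((p,q),(p',q')\big)=\re\big(\beta(p,q')-\beta(p',q)\big)+\tau\im(\bar q_0q_0'),
\end{equation}
where $\beta(p,q)=\zeta\,(pq)_m+\tau\,(pq)_{m+1}$ and $q,q'$ have degree at most $m-1$.

\begin{lem}\label{lem:levi}
If $\zeta\ne0$, then $\omega_{\zeta,\tau}$ is nondegenerate. If $\zeta=0$ and $\tau\ne0$, then its kernel is the real two-plane $\{p\in\C\eps,\ q=0\}$.
\end{lem}
\begin{proof}
For $1\le i,j\le m$ we have
\[
\beta(\eps^i,\eps^{m-j})=\zeta\,\delta_{ij}+\tau\,\delta_{i,j+1}.
\]
This matrix is triangular with determinant $\zeta^m$. Let $(p,q)$ lie in the kernel of \eqref{levi}. If $\zeta\ne0$, testing against all $(p',0)$ gives $q=0$, and testing against all $(0,q')$ then gives $p=0$.

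Now let $\zeta=0$ and $\tau\ne0$. Then $\beta(p,q)=\tau\sum_{j=2}^mp_jq_{m+1-j}$. So \eqref{levi} pairs $(p_2,\dots,p_m)$ perfectly with $(q_1,\dots,q_{m-1})$, is nondegenerate in $q_0$, and does not involve $p_1$.
\end{proof}

Let $G_m$ be the simply connected group with Lie algebra $\g$, and let $X_1,\dots,X_{4m}$ be the left invariant fields given by a basis of $\dd$. By Lemma \ref{lem:levi} no nonzero form annihilates both $\dd$ and $[\dd,\dd]$. Hence $\dd+[\dd,\dd]=\g$. Regarding $\theta$ as a left invariant one-form, we also get
\begin{equation}\label{gamma-group}
\Gamma=\{\tau\theta_g:\ g\in G_m,\ \tau\in\R\}.
\end{equation}
This proves part (1) of Theorem \ref{thm:groups}.

For the fields \eqref{seven} put $W_1=\pd_5+x_1\pd_7$, $W_2=\pd_6-x_2\pd_7$ and $T=\pd_7$. These seven fields form a frame whose nonzero brackets are
\begin{gather*}
[X_1,X_3]=-[X_2,X_4]=W_1,\qquad[X_2,X_3]=[X_1,X_4]=W_2,\\
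[X_3,X_4]=[X_1,W_1]=-[X_2,W_2]=T.
\end{gather*}
This is \eqref{bracket} for $m=1$, where $X_1,X_2$ correspond to $p=\eps,i\eps$ and $X_3,X_4,W_1,W_2$ to $q=1,i,\eps,i\eps$. Analytic frames with the same constant structure coefficients are locally analytically equivalent, which gives the last sentence of the theorem.

\subsection{A separating family}
\begin{prop}\label{prop:sep}
Every point of $G_m$ has a neighborhood carrying a separating family.
\end{prop}
\begin{proof}
Left translations preserve the $X_j$, so it is enough to work near the identity $e$. For $V\in\g$ let $R_V$ be the right invariant field equal to $V$ at $e$. It commutes with every $X_j$. Let $R_\Lambda$ be the generator of the automorphisms of $G_m$ with differentials $e^{s\Lambda}$. Then $[R_\Lambda,X_j]=-\Lambda X_j\in\dd$. So all these fields are symmetries.

Put $f_V=\theta(R_V)$ and $f_\Lambda=\theta(R_\Lambda)$. We have $f_V(g)=\theta(\Ad_{g^{-1}}V)$, and therefore
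\[
f_T\equiv1,\qquad(df_V)_e(W)=\theta([V,W]).
\]
In exponential coordinates $R_\Lambda$ is the linear field $W\mapsto\Lambda W$, so
\[
(df_\Lambda)_e(W)=\theta(\Lambda W)=(2m+2)\,\theta(W).
\]
Let $V$ run through a basis of $\g$ containing $T$, and let $F$ be the map with components $f_V$ and $f_\Lambda$. If $dF_e(W)=0$, then $W\in\R T$ by Lemma \ref{lem:algebra} and $\theta(W)=0$, so $W=0$. Hence $F$ is injective on a neighborhood $U$ of $e$.

By \eqref{gamma-group}, the restriction of $\mu$ to $\Gamma$ is $\mu(\tau\theta_g)=\tau F(g)$. Suppose that $\tau F(g)=\tau'F(g')$ with $g\ne g'$ in $U$. The component $f_T$ gives $\tau=\tau'$, and injectivity of $F$ gives $\tau=0$. This is \eqref{separate}.
\end{proof}

Part (2) of Theorem \ref{thm:groups} now follows from Theorem \ref{thm:main} and Remark \ref{rem:max}.

\subsection{The tangent operator}
Part (3) is the classical construction of \cite{BG}, which we include for completeness. Use exponential coordinates $(w,z)\in\dd\times(\g/\dd)$ on the tangent group, and put $t=\theta(z)$ and $\omega=\omega_{0,1}$. On functions of $(w,t)$, the left invariant field determined by $v\in\dd$ acts as $\pd_v+\frac12\omega(w,v)\pd_t$.

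Give $\dd$ the inner product for which the $X_j$ are orthonormal. An orthogonal change of basis does not alter $\widehat L_x$. By Lemma \ref{lem:levi} we may thus assume that
\[
\omega=\sum_{j=1}^{2m-1}b_j\,dw_{2j-1}\wedge dw_{2j},\qquad b_j>0.
\]
Let $b=\sum b_j$, and for $\lambda>0$ set
\[
v_\lambda=\exp\Big(i\lambda t-\frac\lambda4\sum_{j=1}^{2m-1}b_j(w_{2j-1}^2+w_{2j}^2)+\sqrt{b\lambda}\;w_{4m}\Big).
\]
The $j$-th pair of fields contributes $-b_j\lambda v_\lambda$ to $\widehat L_xv_\lambda$, and $\pd_{w_{4m}}^2$ contributes $b\lambda v_\lambda$. So $\widehat L_xv_\lambda=0$. The function
\[
u=\int_0^\infty v_\lambda\,e^{-\sqrt{b\lambda}}\,d\lambda
\]
is smooth on $\{w_{4m}<1\}$ and solves $\widehat L_xu=0$ there. Moreover
\[
|\pd_t^Nu(0)|=\int_0^\infty\lambda^Ne^{-\sqrt{b\lambda}}\,d\lambda=2\,b^{-N-1}(2N+1)!.
\]
Hence $u$ is not in $G^\gamma$ near the origin for any $\gamma<2$. Left translation moves the origin to any other point. This completes the proof of Theorem \ref{thm:groups}. \qed

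\section{Corank one case}\label{sec:corank}
The fields of Theorem \ref{thm:corank} span the kernel of $\vartheta=dt-A$. They satisfy the bracket condition because $dA$ is a nonzero polynomial form. By Theorem \ref{thm:main} it remains to prove the following.

\begin{prop}\label{prop:corank}
These fields have a separating family on $\R^{2k+1}$. It satisfies \eqref{separate} even with $\Sigma$ in place of $\Gamma$.
\end{prop}
\begin{proof}
We have $\Sigma=\{\tau\vartheta\}$, and $h_R=\tau\,\vartheta(R)$ on $\Sigma$. An analytic field $R$ is a symmetry whenever $\mathcal L_R\vartheta$ is a multiple of $\vartheta$. This holds for $\pd_t$, and for $E+t\pd_t$ with $E=\sum E_i$. For these two fields $\vartheta(R)$ equals $1$ and $t-A(E)$.

Let $x^{(i)}$ be the variable of the $i$-th factor, and let $\Delta_i(x^{(i)})$ be the determinant of the matrix of $dA_i$. Let $H$ be either $\Delta_i^2$ or $\Delta_i^2$ times a coordinate of $x^{(i)}$. Then $dH$ is divisible by $\Delta_i$. By Cramer's rule there is a polynomial field $Z$ on the $i$-th factor with $\iota_Z\,dA=dH$. The field $R=Z+(H+A(Z))\pd_t$ satisfies
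\[
\vartheta(R)=H,\qquad\mathcal L_R\vartheta=dH-\iota_Z\,dA=0.
\]
For the family of all these symmetries,
\[
\mu(\tau\vartheta)=\tau\Big(1,\ t-A(E),\ \big(\Delta_i^2,\ \Delta_i^2\,x^{(i)}\big)_{i=1}^N\Big).
\]
This vector determines $\tau$. If $\tau\ne0$ it also determines each $x^{(i)}$, since $\Delta_i$ can vanish only at $x^{(i)}=0$, and then it determines $t$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: a holomorphic family of inverses}\label{sec:inverse}
Fix a coercive operator $P$, a point $x_0$, and a separating family $R_1,\dots,R_d$ on a neighborhood $U$ of $x_0$. For $s\in\R^d$ near $0$ and $x$ near $x_0$ define
\[
\Phi_s=\exp(s_1R_1)\circ\dots\circ\exp(s_dR_d).
\]
This map is analytic in $(s,x)$, with $\Phi_0=\mathrm{id}$ and $\pd_{s_l}\Phi_s|_{s=0}=R_l$. Let $P_s=\Phi_s^*P$, that is,
\begin{equation}\label{Ps}
P_s(v\circ\Phi_s)=(Pv)\circ\Phi_s .
\end{equation}

\begin{lem}\label{lem:pull}
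We have $P_s=\sum_{|I|\le2\ell}a_I(s,x)X_I$, with coefficients analytic near $(0,x_0)$.
\end{lem}
\begin{proof}
Let $\phi_t$ be the flow of a single symmetry $R$. By \eqref{symm},
\[
\frac d{dt}\phi_t^*X_j=\phi_t^*[R,X_j]=\sum_k(c_{jk}\circ\phi_t)\,\phi_t^*X_k .
\]
At each point $x$ this is a linear ordinary differential equation. So $\phi_t^*X_j=\sum_kM_{jk}(t,x)X_k$, where $M$ is the analytic solution of $\pd_tM=(c\circ\phi_t)M$ with $M(0,x)=\mathrm{Id}$. Composing $d$ flows, we see that each $\Phi_s^*X_j$ is a combination of the $X_k$ with coefficients analytic in $(s,x)$. The lemma follows from the Leibniz rule.
\end{proof}

\begin{prop}\label{prop:green}
There are a ball $B\Subset U$ centered at $x_0$ and bounded operators $N_s$ on $L^2(B)$, depending holomorphically on $s$ near $0\in\C^d$, such that
\begin{equation}\label{inverse}
P_sN_sf=f\quad\text{and}\quad N_sP_sf=f\qquad\text{for }f\in C_0^\infty(B).
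\end{equation}
\end{prop}
\begin{proof}
By the bracket condition some $X_j$ is nonzero at $x_0$. Choose a real affine function $\varphi$ with $\varphi(x_0)=0$ and $X_j\varphi(x_0)=1$. For test functions $v$,
\[
\int(X_j\varphi+\varphi\dv X_j)|v|^2=-2\re\int\varphi\,\bar v\,X_jv .
\]
If $B$ has small radius $\rho$, this gives $\norm v\le C\rho\norm{X_jv}$ on $C_0^\infty(B)$. So for small $\rho$ the last term of \eqref{garding} can be absorbed:
\begin{equation}\label{strict}
\frac\kappa2\norm v_\HH^2\le\re(Pv,v),\qquad\text{where }\norm v_\HH^2=\sum_{|I|\le\ell}\norm{X_Iv}^2 .
\end{equation}
We also take $\rho$ so small that the coefficients in Lemma \ref{lem:pull} extend holomorphically to a complex neighborhood of $\{0\}\times\overline B$. This defines $P_s$ for small complex $s$.

Let $\HH$ be the closure of $C_0^\infty(B)$ in the Hilbert space of all $v\in L^2(B)$ with $\norm v_\HH<\infty$. Its antidual $\HH^*$ is a space of distributions containing $L^2(B)$. If $|I|\le2\ell$, integrating by parts at most $\ell$ times shows that $aX_I:\HH\to\HH^*$ has norm at most $C\norm a_{C^\ell(\overline B)}$. Hence $s\mapsto P_s$ is holomorphic with values in the bounded operators from $\HH$ to $\HH^*$.

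By \eqref{strict} and the Lax--Milgram lemma, $P_0=P$ is invertible. So $P_s$ is invertible for small complex $s$, with holomorphic inverse. Let $N_s$ be the restriction of $P_s^{-1}$ to $L^2(B)$.
\end{proof}

Let $S\subset\R^d$ be a small ball centered at $0$, such that $N_s$ is holomorphic near $\overline S$. Let $\GG\in\mathcal D'(S\times B\times B)$ be the Schwartz kernel of the map sending $f$ to the function $(s,x)\mapsto N_sf(x)$. We denote by $(\sigma,\xi,\eta)$ the variables dual to $(s,x,y)$, and by $\WF_A$ the analytic wave front set.

\begin{lem}\label{lem:sigma}
$\WF_A(\GG)\subset\{\sigma=0\}$.
\end{lem}
\begin{proof}
Fix $(s,x,y)$, and take $\psi\in C_0^\infty(B)$ equal to $1$ near $x$ and $y$. By \cite[Theorem 1.4.2]{Hor} there are cutoffs $\alpha_k$, supported in a fixed compact subset of $S$ and equal to $1$ on a fixed neighborhood of $s$, with $|\pd^\nu\alpha_k|\le(Ck)^{|\nu|}$ for $|\nu|\le k$. The distributions $\GG_k=(\alpha_k\otimes\psi\otimes\psi)\GG$ are bounded in $\mathcal E'$, and
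\[
\widehat{\GG_k}(\sigma,\xi,\eta)=\int e^{-is'\cdot\sigma}\alpha_k(s')F_{\xi,\eta}(s')\,ds',
\]
where
\[
F_{\xi,\eta}(s')=\big(N_{s'}(\psi e^{-i\langle\cdot,\eta\rangle}),\ \bar\psi e^{i\langle\cdot,\xi\rangle}\big).
\]
The functions $F_{\xi,\eta}$ are holomorphic on a fixed complex neighborhood of $\overline S$, and they are bounded there uniformly in real $\xi,\eta$. Cauchy's inequalities and $k$ integrations by parts give
\[
|\widehat{\GG_k}(\sigma,\xi,\eta)|\le C(Ck)^k|\sigma|^{-k}.
\]
On any cone where $|\sigma|\ge c|(\xi,\eta)|$ with $c>0$, this is the estimate \eqref{def-WF} with $\gamma=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: singularities of the kernel}\label{sec:kernel}
Let $B'$ be the ball concentric with $B$ of half the radius. After shrinking $S$, each $\Phi_s$ with $s\in S$ is a diffeomorphism of $B$ onto a neighborhood of $\overline{B'}$. Denote its inverse by $\Psi_s$. For $f\in C_0^\infty(B')$ define a function on $S\times B'$ by
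\[
(Kf)(s,x)=\big(N_s(f\circ\Phi_s)\big)(\Psi_s(x)).
\]
The kernel of $K$ is
\begin{equation}\label{kernel}
\KK(s,x,y)=\GG\big(s,\Psi_s(x),\Psi_s(y)\big)\det\Psi_s'(y).
\end{equation}
By \eqref{Ps} and \eqref{inverse},
\begin{equation}\label{fundamental}
P_xKf=1\otimes f,\qquad KPf=1\otimes f,\qquad f\in C_0^\infty(B'),
\end{equation}
where $(1\otimes f)(s,x)=f(x)$. In terms of kernels this reads
\begin{equation}\label{two-eq}
P_x\KK=P_y^t\KK=\delta(x-y)\qquad\text{on }S\times B'\times B'.
\end{equation}

\begin{prop}\label{prop:WF}
If $(0,x,y;\,0,\xi,\eta)\in\WF_A(\KK)$, then $x=y$, $\xi\ne0$ and $\eta\ne0$.
\end{prop}
\begin{proof}
Note that $(\xi,\eta)\ne0$, since a wave front set contains no zero covectors.

At $s=0$ the map $(s,x,y)\mapsto(s,\Psi_s(x),\Psi_s(y))$ has differential
\[
(\dot s,\dot x,\dot y)\mapsto\Big(\dot s,\ \dot x-\sum_l\dot s_lR_l(x),\ \dot y-\sum_l\dot s_lR_l(y)\Big).
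\]
Its transpose sends $(0,\xi,\eta)$ to $(-\mu(x,\xi)-\mu(y,\eta),\xi,\eta)$. By \eqref{kernel}, Lemma \ref{lem:sigma} and the invariance property (W1) of Appendix \ref{app:WF}, every covector of $\WF_A(\KK)$ over $s=0$ has this form. Our covector has $\sigma=0$, so
\begin{equation}\label{conserve}
\mu(x,\xi)=\mu(y,-\eta).
\end{equation}

The analytic wave front set of $\delta(x-y)$ lies in $\{x=y,\ \xi=-\eta,\ \sigma=0\}$. If our covector belongs to that set, the conclusion holds. Otherwise we apply Lemma \ref{lem:off} to the two equations \eqref{two-eq}, which is allowed because $P$ and $P^t$ are both coercive. It gives $(x,\xi)\in\Gamma$ and $(y,\eta)\in\Gamma$, and hence $(y,-\eta)\in\Gamma$.

Now \eqref{conserve} and \eqref{separate} force $x=y$. If one of $\xi,\eta$ were zero, then \eqref{conserve} and \eqref{nonvanish} would make the other zero too, which is impossible.
\end{proof}

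\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:WF}, $\WF_A(\KK)$ contains no covector of the form $(0,0,\eta)$ over $(0,x_0,x_0)$. This set is closed and conic. After shrinking $S$ and $B'$, it therefore contains no such covector over any point of $S\times B'\times B'$. So (W3) applies to $K$. In particular $K$ extends continuously to $\mathcal E'(B')$, and the identity $KPv=1\otimes v$ of \eqref{fundamental} extends by density to all $v\in\mathcal E'(B')$.

Let $u$ be a distribution defined near $x_0$, with $Pu\in G^\gamma$ near $x_0$. Choose $\chi\in C_0^\infty(B')$, supported in the domain of $u$ and equal to $1$ near $x_0$. Put
\[
v=\chi u,\qquad w=KPv=1\otimes v .
\]
We claim that $\WF_\gamma(w)$ has no covector over $(s,x)=(0,x_0)$. Since $\pd_{s_l}w=0$ for all $l$, property (W2) shows that any such covector is of the form $(0,\xi)$. By (W3) there is then a pair $(y,\eta)$ with
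\[
(0,x_0,y;\,0,\xi,\eta)\in\WF_A(\KK),
\]
such that either $\eta=0$ or $(y,-\eta)\in\WF_\gamma(Pv)$. Proposition \ref{prop:WF} gives $y=x_0$ and $\eta\ne0$. Hence $(x_0,-\eta)\in\WF_\gamma(Pv)$. This is false, because $Pv=Pu$ is in $G^\gamma$ near $x_0$.

The claim shows that $w$ is in $G^\gamma$ near $(0,x_0)$. So $u$ is in $G^\gamma$ near $x_0$, and $x_0$ was arbitrary.
\end{proof}

\begin{rem}
If \eqref{separate} holds with $\Sigma$ in place of $\Gamma$, the proof uses only the elliptic part of Lemma \ref{lem:off}. By Proposition \ref{prop:corank}, the proof of Theorem \ref{thm:corank} is therefore independent of Theorem \ref{thm:Met}.
\end{rem}

\appendix
\section{Analytic wave front sets}\label{app:WF}
We follow \cite[Chapter 8]{Hor}. A nonzero covector $(x,\xi)$ lies outside $\WF_\gamma(u)$ if there is a bounded sequence $u_k\in\mathcal E'$, equal to $u$ on a fixed neighborhood of $x$, such that
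\begin{equation}\label{def-WF}
|\widehat{u_k}(\xi')|\le C(Ck^\gamma)^k|\xi'|^{-k},\qquad k=1,2,\dots,
\end{equation}
for $\xi'$ in a fixed conic neighborhood of $\xi$. We write $\WF_A=\WF_1$. Then $\WF_\gamma\subset\WF_A$, and $u$ is in $G^\gamma$ near $x$ exactly when $\WF_\gamma(u)$ has no covector over $x$. We use three standard facts.

\begin{itemize}
\item[(W1)] Under an analytic diffeomorphism, $\WF_A$ transforms as a subset of the cotangent bundle. Multiplication by an analytic function does not enlarge it \cite[\S8.4 and Theorem 8.5.1]{Hor}.
\item[(W2)] If $Q$ is a differential operator with analytic coefficients, then $\WF_\gamma(u)\subset\WF_\gamma(Qu)\cup\operatorname{Char}Q$ \cite[Theorem 8.6.1]{Hor}.
\item[(W3)] Let $K$ have kernel $\KK\in\mathcal D'(Z\times Y)$, and suppose that $\WF_A(\KK)$ contains no point $(z,y;0,\eta)$. Then $K$ extends continuously to a map $\mathcal E'(Y)\to\mathcal D'(Z)$. If $(z,\zeta)\in\WF_\gamma(Kf)$, there is a point $(z,y;\zeta,\eta)\in\WF_A(\KK)$ with $\eta=0$ or $(y,-\eta)\in\WF_\gamma(f)$ \cite[Theorems 8.2.13 and 8.5.5]{Hor}.
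\end{itemize}

The one deeper result we need is M\'etivier's theorem on symplectic characteristics; see also \cite{Tre78,Sjo}. We state it for polynomials in vector fields. It is microlocal and does not assume the bracket condition.

\begin{thm}[\cite{Met81}]\label{thm:Met}
Let $X_1,\dots,X_r$ be real vector fields with analytic coefficients near $x\in\R^N$. Let $P=\sum_{|I|\le M}a_IX_I$ have analytic coefficients and principal symbol $p_M$. Suppose that all $h_{X_j}$ vanish at $(x,\xi)$, and that:
\begin{enumerate}
\item the matrix $(h_{[X_j,X_k]}(x,\xi))$ is invertible, so that the $h_{X_j}$ define a symplectic submanifold near $(x,\xi)$;
\item $|p_M|\ge c\,(\sum_jh_{X_j}^2)^{M/2}$ near $(x,\xi)$ for some $c>0$;
\item the localized operator
\[
P_{x,\xi}=\sum_{|I|=M}a_I(x)Y_I,\qquad Y_j=X_j(x)\cdot\pd_w+i\,\xi\cdot X_j'(x)w,
\]
is injective on the Schwartz space $\mathcal S(\R^N_w)$.
\end{enumerate}
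Then $(x,\xi)\notin\WF_A(Pu)$ implies $(x,\xi)\notin\WF_A(u)$ for every distribution $u$.
\end{thm}

\begin{lem}\label{lem:off}
Let $P$ be coercive on $\Omega$, let $Z$ be open in a Euclidean space, and let $F\in\mathcal D'(\Omega\times Z)$. If $(x,z;\xi,\zeta)\in\WF_A(F)\setminus\WF_A(P_xF)$, then $(x,\xi)\in\Gamma$.
\end{lem}
\begin{proof}
Insert $v=\psi e^{i\lambda\langle\cdot,\xi'\rangle}$ into \eqref{garding}, divide by $\lambda^{2\ell}$ and let $\lambda\to\infty$. Since the test function $\psi$ and the covector $\xi'$ are arbitrary, we obtain
\begin{equation}\label{symbol}
\re p_{2\ell}\ge\kappa\Big(\sum_jh_{X_j}^2\Big)^\ell
\end{equation}
over a neighborhood of $x$. By (W2) it follows that $(x,\xi)\in\Sigma$.

Suppose that $(x,\xi)\in\Sigma\setminus\Gamma$. We verify the hypotheses of Theorem \ref{thm:Met} on $\Omega\times Z$, which will give a contradiction. Condition (1) is the definition of $\Gamma$, and (2) follows from \eqref{symbol}.

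For (3), take $f\in C_0^\infty(\R^n)$ and insert
\[
v(x')=\lambda^{n/4}e^{i\lambda x'\cdot\xi}f\big(\sqrt\lambda\,(x'-x)\big)
\]
into \eqref{garding}. In the variable $w=\sqrt\lambda(x'-x)$, the field $\lambda^{-1/2}X_j$ acts on $f$ as
\[
X_j(x+w/\sqrt\lambda)\cdot\pd_w+i\sqrt\lambda\;\xi\cdot X_j(x+w/\sqrt\lambda).
\]
Because $\xi\cdot X_j(x)=0$, the coefficients converge in $C^\infty$ to those of $Y_j$. Dividing by $\lambda^\ell$ and letting $\lambda\to\infty$ gives
\[
\kappa\sum_{|I|=\ell}\norm{Y_If}^2\le\re(P_{x,\xi}f,f).
\]
By density this holds for all $f\in\mathcal S(\R^n)$. So $P_{x,\xi}f=0$ implies $Y_If=0$ for all $|I|=\ell$.

Some commutator $[Y_j,Y_k]=i\,h_{[X_j,X_k]}(x,\xi)$ is a nonzero constant. Hence the $Y_j$ have no common kernel, and downward induction on $|I|$ gives $f=0$. On $\Omega\times Z$ the localized operator is $P_{x,\xi}$ with the additional variables acting as parameters, so it is injective on Schwartz functions too.
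\end{proof}

\section{Optimality and remaining questions}\label{app:opt}
In this appendix the $X_j$ are independent. They span a distribution $D$ of rank $r$ and corank $c=n-r$, so that $\dim\Sigma=n+c$. A \emph{Treves curve} is a nonconstant smooth curve in $\Sigma\setminus0$ whose tangent is symplectically orthogonal to $T\Sigma$. Equivalently, its tangent is $\sum u_jH_{h_{X_j}}$, where $H$ denotes the Hamilton field and $u$ lies in the kernel of the Levi form. Treves \cite{Tre78} conjectured that such a curve prevents analytic hypoellipticity. Theorem \ref{thm:groups} is consistent with that conjecture.

\begin{prop}
The systems of Theorem \ref{thm:groups} have no Treves curves.
\end{prop}
\begin{proof}
Consider an arc of such a curve on which $u\ne0$. The arc lies in $\Gamma$, so its points are $\tau\theta_g$ with $\tau\ne0$, and $u=(p_1\eps,0,0)$ by Lemma \ref{lem:levi}. For $W=(0,q_m\eps^m,0)$ the function $h_W$ vanishes on $\Gamma$. Its derivative along the arc is $\tau\,\theta([u,W])=\tau\re(p_1q_m)$. Since $q_m$ is arbitrary we get $p_1=0$, a contradiction.
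\end{proof}

The bracket $[u,W]$ used here has length three, and it is discarded in the tangent group. This is the geometric difference between $L$ and $\widehat L_x$. The next result restricts the systems for which such a difference can occur.

\begin{prop}\label{prop:opt}
Suppose that a system is fat at no point of a ball $\Omega$ and has no Treves curves. Then $r$ is divisible by $4$, we have $3\le c<r$, and the step is two on a dense open set.
\end{prop}
\begin{proof}
Let $M\subset\Sigma\setminus0$ be an analytic submanifold along which the kernel of the Levi form has dimension at least $k$. We claim that
\begin{equation}\label{count}
\dim M+k\le n+c .
\end{equation}
Otherwise this kernel, viewed as a subspace of $T\Sigma$, meets $TM$ nontrivially at every point. The intersection has constant dimension on a nonempty open part of $M$, and the integral curves of a nonvanishing section are Treves curves.

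By hypothesis $c\ge1$. Taking $M=\Sigma\setminus0$ shows that $r$ is even. So $k\ge2$ on $\Gamma\setminus0$, and by \eqref{count} this analytic set has dimension at most $n+c-2$. It is conic and projects onto $\Omega$, so its dimension is at least $n+1$. Hence $c\ge3$.

As $\Gamma$ has codimension at least two, $\Sigma\setminus\Gamma$ is connected. The Pfaffian of the Levi form has constant sign there and is homogeneous of degree $r/2$ in $\xi$. So $r/2$ is even.

Suppose that $c\ge r$. For each $v\in D_x$, the requirement that $v$ lie in the kernel of the Levi form imposes at most $r-1$ linear conditions on $\xi\in\Sigma_x$. So the triples $(x,\xi,v)$ with $\xi\ne0$ that satisfy it form a set of dimension at least $n+r+(c-r+1)=n+c+1$. Stratifying $\Sigma\setminus0$ by the rank of the Levi form, we contradict \eqref{count}. Thus $c<r$.

Finally, suppose that $D+[D,D]\ne T\Omega$ on an open set. It has constant rank on a smaller one, and there its annihilator with the zero section removed violates \eqref{count} with $k=r>c$.
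\end{proof}

Among nowhere fat systems without Treves curves, Theorem \ref{thm:groups} therefore realizes every possible rank, the least corank and the least dimension. If the conjecture of \cite{Tre78} holds for independent fields, then the Question has a positive answer in dimension at most $6$, and no equiregular sum of squares of step three or more is analytic hypoelliptic. We do not prove that conjecture or these two consequences.

\begin{thebibliography}{Met80b}

\bibitem[ABM]{ABM} P.~Albano, A.~Bove and M.~Mughetti, \emph{Analytic hypoellipticity for sums of squares and the Treves conjecture}, J. Funct. Anal. \textbf{274} (2018), 2725--2753.

\bibitem[AMY]{AMY} I.~Androulidakis, O.~Mohsen and R.~Yuncken, \emph{A pseudodifferential calculus for maximally hypoelliptic operators and the Helffer--Nourrigat conjecture}, arXiv:2201.12060.

\bibitem[Ang]{Ang} S.~B. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

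\bibitem[BG]{BG} M.~S. Baouendi and C.~Goulaouic, \emph{Nonanalytic-hypoellipticity for some degenerate elliptic operators}, Bull. Amer. Math. Soc. \textbf{78} (1972), 483--486.

\bibitem[BDT]{BDT} A.~Bove, M.~Derridj and D.~S. Tartakoff, \emph{Analytic hypoellipticity for a class of sums of squares of vector fields with non-symplectic characteristic variety}, arXiv:math/0504159.

\bibitem[CHL]{CHL} S.~Chanillo, B.~Helffer and A.~Laptev, \emph{Nonlinear eigenvalues and analytic hypoellipticity}, J. Funct. Anal. \textbf{209} (2004), 425--443.

\bibitem[Chr91]{Chr91} M.~Christ, \emph{Certain sums of squares of vector fields fail to be analytic hypoelliptic}, Comm. Partial Differential Equations \textbf{16} (1991), 1695--1707.

\bibitem[Chr94]{Chr94} M.~Christ, \emph{Global analytic hypoellipticity in the presence of symmetry}, Math. Res. Lett. \textbf{1} (1994), 559--563.

\bibitem[DZ]{DZ} M.~Derridj and C.~Zuily, \emph{Sur la r\'egularit\'e Gevrey des op\'erateurs de H\"ormander}, J. Math. Pures Appl. \textbf{52} (1973), 309--336.

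\bibitem[GS]{GS} A.~Grigis and J.~Sj\"ostrand, \emph{Front d'onde analytique et sommes de carr\'es de champs de vecteurs}, Duke Math. J. \textbf{52} (1985), 35--51.

\bibitem[Hel]{Hel} B.~Helffer, \emph{Conditions n\'ecessaires d'hypoanalyticit\'e pour des op\'erateurs invariants \`a gauche homog\`enes sur un groupe nilpotent gradu\'e}, J. Differential Equations \textbf{44} (1982), 460--481.

\bibitem[HRW]{HRW} B.~Helffer, D.~Robert and X.~P. Wang, \emph{Semiclassical analysis of a nonlinear eigenvalue problem and non analytic hypoellipticity}, Algebra i Analiz \textbf{16} (2004); arXiv:math/0304201.

\bibitem[H\"or67]{Hor67} L.~H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. \textbf{119} (1967), 147--171.

\bibitem[H\"or90]{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem[M\'et80a]{Met80a} G.~M\'etivier, \emph{Une classe d'op\'erateurs non hypoelliptiques analytiques}, Indiana Univ. Math. J. \textbf{29} (1980), 823--860.

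\bibitem[M\'et80b]{Met80b} G.~M\'etivier, \emph{Hypoellipticit\'e analytique sur des groupes nilpotents de rang 2}, Duke Math. J. \textbf{47} (1980), 195--221.

\bibitem[M\'et81]{Met81} G.~M\'etivier, \emph{Analytic hypoellipticity for operators with multiple characteristics}, Comm. Partial Differential Equations \textbf{6} (1981), 1--90.

\bibitem[RS]{RS} L.~P. Rothschild and E.~M. Stein, \emph{Hypoelliptic differential operators and nilpotent groups}, Acta Math. \textbf{137} (1976), 247--320.

\bibitem[Sj\"o]{Sjo} J.~Sj\"ostrand, \emph{Analytic wavefront sets and operators with multiple characteristics}, Hokkaido Math. J. \textbf{12} (1983), 392--433.

\bibitem[Tar]{Tar} D.~S. Tartakoff, \emph{The local real analyticity of solutions to $\Box_b$ and the $\bar\partial$-Neumann problem}, Acta Math. \textbf{145} (1980), 177--204.

\bibitem[Tre78]{Tre78} F.~Treves, \emph{Analytic hypo-ellipticity of a class of pseudodifferential operators with double characteristics and applications to the $\bar\partial$-Neumann problem}, Comm. Partial Differential Equations \textbf{3} (1978), 475--642.

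\bibitem[Tre99]{Tre99} F.~Treves, \emph{Symplectic geometry and analytic hypo-ellipticity}, in: Differential Equations: La Pietra 1996, Proc. Sympos. Pure Math. \textbf{65}, Amer. Math. Soc., 1999, 201--219.

\end{thebibliography}
\end{document}
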